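\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\OOO{{\mathcal O}}
\newcommand\XX{{\mathcal X}}
\newcommand\hXX{\widehat{\mathcal X}}
\newcommand\RC{\operatorname{RC}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Spec{\operatorname{Spec}}

\begin{document}

\title[Rigidity of the pseudoindex]{Rigidity of the pseudoindex for Fano manifolds with complete intersection Cox ring}
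\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the monoid generated by the classes of rational curves on a Fano manifold does not change under small deformations, provided the Cox ring is a complete intersection. In particular, the pseudoindex and the lengths of the extremal rays are preserved. The same holds in every family of smooth Fano complete intersections in a toric variety with torsion free class group that avoid its singular locus. We obtain a parallel statement for lines on zero loci in flag varieties, and we show that one node on the special fiber is enough to destroy the invariance.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This article is about rational curves in families of complex Fano manifolds, i.e.\ of smooth projective varieties $X$ with $-K_X$ ample. We consider the monoid
$$
\RC(X) \ := \ \Big\{\sum m_i [C_i]; \ m_i \in \ZZ_{\ge 0}, \ C_i \subseteq X \text{ a rational curve}\Big\} \ \subseteq \ N_1(X).
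$$
It spans the Mori cone, and it determines two finer invariants. The \emph{pseudoindex} $\iota(X)$ is the least anticanonical degree of a rational curve on $X$. The \emph{length} of an extremal ray is the least anticanonical degree of a rational curve whose class lies on that ray.

By a theorem of Wi\'sniewski~\cite{Wi91,Wi09}, the Mori cone is constant in a smooth family of Fano manifolds. So, for a rational curve on a special fiber, some multiple of its class is effective on the nearby fibers. We ask whether the class itself is, and thus whether the pseudoindex and the lengths are deformation invariants. Semicontinuity only says that they cannot be larger on the special fiber. The difficulty is that curves of minimal degree need not be free and may all be obstructed.

Our main result answers the question for all Fano manifolds whose Cox ring is a \emph{complete intersection}, meaning that
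$$
\mathcal{R}(X) \ := \ \bigoplus_{L \in \Pic(X)} H^0(X,L) \ \cong \ \CC[T_1,\ldots,T_r]/\langle f_1,\ldots,f_c\rangle
$$
holds with homogeneous variables and a regular sequence of homogeneous relations. We impose no condition on the dimension, the Picard number, the degrees of the relations or their coefficients.

\begin{theorem}\label{thm:main}
Let $\XX \to B$ be a smooth projective family of Fano manifolds over a smooth curve and let $0 \in B$. Assume that the Cox ring of $X_0$ is a complete intersection. Then, for all $t$ in a small disc around~$0$, the natural identification $N_1(X_t) = N_1(X_0)$ gives
$$
\RC(X_t) \ = \ \RC(X_0).
$$
\end{theorem}

\begin{corollary}\label{cor:pseudoindex}
In the situation of Theorem~\ref{thm:main}, we have $\iota(X_t) = \iota(X_0)$, and corresponding extremal rays of $X_t$ and $X_0$ have the same length.
\end{corollary}

The assumption holds for instance for smooth Fano intrinsic quadrics~\cite{FaHa}, for Fano manifolds with a torus action of complexity one~\cite{ADHL} and for smooth Fano general arrangement varieties~\cite{HHW}.

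We deduce Theorem~\ref{thm:main} from the more general Theorem~\ref{thm:toric}, which needs neither the Fano condition nor the full Cox ring. Therefore it also covers complete intersections in toric varieties, whose Cox rings are often much larger than their equations suggest.

\begin{corollary}\label{cor:toric}
Let $Z$ be a projective toric variety with torsion free divisor class group and fix divisor classes $d_1,\ldots,d_c$ on $Z$. Then all Fano manifolds that lie in the smooth locus of $Z$ and are transversal intersections of divisors of classes $d_1,\ldots,d_c$ have the same pseudoindex.
\end{corollary}

A second method, Theorem~\ref{thm:unobstructed}, applies to families in whose total space the curves are unobstructed. It gives the following on a flag variety $G/P$. Here a \emph{line} is a curve having the class of a Schubert curve.

\begin{corollary}\label{cor:flag}
Let $E$ be a direct sum of globally generated irreducible homogeneous vector bundles on $G/P$, and let $\beta$ be the class of a line with $(-K_{G/P} - c_1(E))\cdot \beta > 0$. If the zero locus of one transversal section of $E$ contains a line of class $\beta$, then so does the zero locus of every transversal section.
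\end{corollary}

\subsection*{Context and open ends}
The pseudoindex was introduced by Wi\'sniewski~\cite{Wi90} in his work on Mukai's conjecture. His rigidity theorem rests on a conflict between the large fibers of a Mori contraction and the topological triviality of a smooth family. Our Lemma~\ref{lem:horizontal} uses the same principle. De Fernex and Hacon~\cite{dFH} showed that Cox rings vary flatly in families of terminal $\mathbb{Q}$-factorial Fano varieties and that the movable and effective cones are constant; see~\cite{dFH2} for a survey. Totaro~\cite{To} showed that the nef cone can jump once singular fibers are allowed. These results concern divisors or real cones and do not control integral curve classes.

To control them, we describe rational curves by tuples of polynomials as in~\cite{Cox} and allow base points, that is, we work with quasimaps~\cite{Gi,CK}. Quasimaps that consist of a single base point exist on the nearby fibers, and Grothendieck's connectedness theorem then forces honest curves to exist there as well.

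We do not settle the question for arbitrary Fano manifolds, where to our knowledge it remains open. The natural next case is that of curves other than lines on zero loci in flag varieties.

\section{Generalities on torus presentations}\label{sec:generalities}
We work over $\CC$. Unless stated otherwise, $\XX \to B$ is a smooth projective morphism with connected fibers onto a smooth curve, $0 \in B$ is a point and $X := X_0$. We use the monoid $\RC(X)$ also if $X$ is not Fano. A non-zero class $\beta \in \RC(X)$ is \emph{indecomposable} if it is not a sum of two non-zero elements of $\RC(X)$. The class of a morphism $f \colon \PP^1 \to X$ is $f_*[\PP^1]$.

\begin{construction}[Torus presentations]\label{constr:presentation}
Let $\Gamma$ be a lattice and $H := \Spec \CC[\Gamma]$. Weights $w_1,\ldots,w_r \in \Gamma$ define an $H$-action on $\CC^r$ and a grading with $\deg(T_i) = w_i$. Let $B$ be affine and consider homogeneous polynomials
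$$
F_1,\ldots,F_c \ \in \ \OOO(B)[T_1,\ldots,T_r], \qquad d_j := \deg(F_j).
$$
A \emph{torus presentation} of $\XX \to B$ consists of these data together with
\begin{enumerate}
\item an $H$-invariant open subset $\hXX \subseteq V(F_1,\ldots,F_c) \subseteq \CC^r \times B$ such that the matrix $(\partial F_j/\partial T_i)$ has rank $c$ at each point of $\hXX$,
\item a $B$-morphism $p \colon \hXX \to \XX$ which is an $H$-torsor.
\end{enumerate}
Each $w \in \Gamma$ then defines a line bundle $\OOO(w)$ on $\XX$, and polynomials of degree $w$ give sections of it. Adjunction yields
\begin{equation}\label{eq:adjunction}
\OOO(-K_{\XX/B}) \ \cong \ \OOO\Big(\sum_i w_i - \sum_j d_j\Big).
\end{equation}
\end{construction}

The following is a consequence of the flatness of Cox rings due to de Fernex and Hacon~\cite{dFH}. We give the short argument for smooth families.

\begin{proposition}\label{prop:cox}
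Assume that $X$ is Fano and that its Cox ring is a complete intersection. Then $\XX \to B$ has a torus presentation over an \'etale neighborhood of $0$.
\end{proposition}

\begin{proof}
The group $\Gamma := \Pic(X)$ is a lattice. As $H^2(X,\OOO_X) = 0$ holds, a basis of $\Gamma$ extends to line bundles on $\XX$ after an \'etale base change. Their tensor products give line bundles $L_w$ for $w \in \Gamma$.

We use the twisted invariance of plurigenera~\cite{Siu,Pa}: if $A$ is relatively ample and $k \ge 1$, then every section of $(kK_{\XX/B} + A)|_X$ extends over a neighborhood of $0$. It applies to each $L_w$, because $L_w - kK_{\XX/B}$ is relatively ample near $0$ for large $k$. Hence
$$
R \ := \ \bigoplus_{w \in \Gamma} H^0(\XX \times_B \Spec \OOO_{B,0}, L_w)
$$
has finite free homogeneous components over $\OOO_{B,0}$ and reduces to $\mathcal{R}(X)$. Lift the generators of $\mathcal{R}(X)$. By Nakayama's lemma, the resulting map $\OOO_{B,0}[T_1,\ldots,T_r] \to R$ is surjective in each degree, and thus split in each degree. So the relations $f_j$ lift to homogeneous relations $F_j$. Shrinking $B$, we may assume that all these lifts are defined over $B$.

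Let $\hXX \subseteq V(F_1,\ldots,F_c)$ be the set of semistable points for the weight $-K_X$. The good quotient $\XX' := \hXX /\!\!/ H$ is projective over $B$. The fiber of $\hXX$ over $0$ is the universal torsor of $X$; see~\cite[Sec.~1.6 and~3.1]{ADHL}. On this fiber, $H$ acts freely and the Jacobian matrix has rank $c$. The points of $\hXX$ at which one of these two conditions fails form a closed invariant set. Its image in $B$ is closed and misses $0$. So, after shrinking $B$, the map $\hXX \to \XX'$ is a torsor and $\XX' \to B$ is smooth with fiber $X$ over $0$. Near $X$, the lifted generators define a morphism $\XX \to \XX'$ that is an isomorphism over $0$. It is therefore an isomorphism over a neighborhood of~$0$.
\end{proof}

\begin{construction}[Based quasimaps]\label{constr:quasimaps}
Fix a torus presentation and a class $\beta$ of a rational curve on $X$. Then $w \mapsto \OOO(w)\cdot\beta$ is a one-parameter subgroup $\mu \colon \CC^* \to H$. We set
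$$
a_i := \OOO(w_i)\cdot\beta, \qquad e_j := \OOO(d_j)\cdot\beta, \qquad
\ell := -K_X\cdot\beta, \qquad \nu := \sum_{a_i>0} a_i - \sum_{e_j>0} e_j,
$$
$$
W \ := \ \{(x,t) \in \hXX; \ x_i = 0 \text{ whenever } a_i < 0\}.
$$
Consider tuples $\varphi = (\varphi_1,\ldots,\varphi_r)$ of polynomials in one variable $u$ with $\deg \varphi_i \le a_i$; in particular $\varphi_i = 0$ for $a_i<0$. Let $\varphi(\infty) \in \CC^r$ be the vector of the coefficients of $u^{a_i}$ in $\varphi_i$, and put
$$
A \ := \ \{(\varphi,t); \ (\varphi(\infty),t) \in W, \ F_j(\varphi(u),t) = 0 \text{ for all $j$ and $u$}\}.
$$
The polynomial $F_j(\varphi(u),t)$ has degree at most $e_j$, and its coefficient of $u^{e_j}$ is $F_j(\varphi(\infty),t)$. Consequently,
\begin{equation}\label{eq:count}
A \text{ is cut out in } W \times \CC^{\sum_{a_i>0}a_i} \text{ by } \sum_{e_j>0} e_j \text{ equations.}
\end{equation}
We distinguish three subsets of $A$.
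\begin{enumerate}
\item
The set $\Lambda$ consists of the pairs $(\varphi,t)$ with $\varphi_i = x_i(u-b)^{a_i}$, where $(x,t) \in W$ and $b \in \CC$. For $b = 0$ we call this pair the \emph{vertex} over $(x,t)$.
\item
The set $A^\circ$ consists of the pairs with $(\varphi(u),t) \in \hXX$ for all $u \in \CC$. Such a pair defines a morphism $f \colon \PP^1 \to X_t$, given on $\CC$ by $p(\varphi(u),t)$ and near $\infty$ by $p(\mu(u)^{-1}\cdot\varphi(u),t)$. Since $\PP^1$ is complete, $A^\circ$ is open in $A$.
\item
The set $A^\beta \subseteq A^\circ$ consists of the pairs with $t=0$ for which $f$ has class $\beta$.
\end{enumerate}
Conversely, let $f \colon \PP^1 \to X$ have class $\beta$ and let $(x,0) \in \hXX$ lie over $f(\infty)$. Pulling back the sections $T_i$ gives sections of $\OOO_{\PP^1}(a_i)$, and thus a unique $(\varphi,0) \in A^\beta$ that induces $f$ and satisfies $\varphi(\infty) = x$.

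Finally, $s \in \CC^*$ acts on $A$ by $\varphi_i(u) \mapsto s^{a_i}\varphi_i(u/s)$. This action fixes $\varphi(\infty)$, preserves $A^\beta$ and moves each point to a vertex as $s \to 0$.
\end{construction}

\begin{lemma}\label{lem:closure}
If $\beta$ is indecomposable, then the closure of $A^\beta$ in $A$ is contained in $A^\beta \cup \Lambda$.
\end{lemma}

\begin{proof}
We omit the coordinate $t=0$. Let $\varphi$ lie in the closure. Choose a smooth pointed curve $(C,o)$ and a morphism $C \to A$ sending $o$ to $\varphi$ and all other points to $A^\beta$. The set
$$
\Sigma \ := \ \{b \in \CC; \ \varphi(b) \notin \hXX\}
$$
is finite, as $\varphi(\infty) \in \hXX$ holds. We obtain a morphism
$g \colon (\PP^1 \times C) \setminus (\Sigma \times \{o\}) \to X$.
If $\Sigma$ is empty, then $\varphi \in A^\beta$ holds. So assume $\Sigma \neq \emptyset$.

The morphism $g$ does not extend to any point $(b,o)$ with $b \in \Sigma$. Otherwise it would lift to $\hXX$ near that point. On a punctured neighborhood, this lift and the given one would differ by a morphism to $H$. As the surface is normal, that morphism extends over $(b,o)$, and this gives $\varphi(b) \in \hXX$; a contradiction.

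Resolve $g$ by blowing up points. Over each point of $\Sigma\times\{o\}$, at least one exceptional curve is not contracted. Thus $\beta$ is the sum of the class of $g|_{\PP^1 \times \{o\}}$ and of $|\Sigma|$ non-zero elements of $\RC(X)$. As $\beta$ is indecomposable, $\Sigma = \{b\}$ is a point and $g$ is constant on $\PP^1 \times \{o\}$. So $\varphi$ maps $\CC \setminus \{b\}$ into one $H$-orbit, and we have $\varphi(u) = \gamma(u-b)\cdot x$ with a one-parameter subgroup $\gamma$ and a point $x \in \hXX$. Since $\mu(u)^{-1}\cdot\varphi(u)$ converges in $\hXX$ for $u \to \infty$ and the orbits in $\hXX$ are free and closed, we conclude $\gamma = \mu$. Hence $\varphi \in \Lambda$ holds.
\end{proof}

\begin{remark}\label{rem:tools}
We will use the following known results.
\begin{enumerate}
\item
\emph{Connectedness}, \cite[Exp.~XIII, Thm.~2.1]{SGA2}. Let $Y$ be the zero set of $k$ functions on a smooth variety of dimension $N$. Divide the irreducible components of $Y$ into two groups with unions $Y_1$ and $Y_2$. Then $Y_1 \cap Y_2$ has dimension at least $N-k-1$ at each of its points.
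\item
\emph{Unsplit families}, \cite[II.4.21, II.5.5 and IV.2]{Ko}. Consider an irreducible complete $k$-dimensional family of irreducible and reduced rational curves on a projective variety, all passing through one point. Then their union is irreducible of dimension $k+1$, and each curve in it is numerically proportional to the members of the family.
\item
\emph{Free curves}, \cite[II.1.7 and II.3.11]{Ko}. If the rational curves of class $\beta$ cover a dense subset of $X$, then one of them is free. A free curve deforms to all nearby fibers of $\XX \to B$.
\item
\emph{Bend and break}, \cite[II.5]{Ko}. For a Fano manifold $X$ of dimension $n$, the monoid $\RC(X)$ is generated by the classes of rational curves of anticanonical degree at most $n+1$.
\end{enumerate}
\end{remark}

\section{Deformation of indecomposable curves}\label{sec:deformation}
In this section we state the two deformation results behind the introduction. Both only need the canonical class to be negative on the curves in question. We say that a morphism $f \colon \PP^1 \to X$ \emph{leaves $X$} if some irreducible component of $\Hom(\PP^1,\XX)$ through $f$ contains a morphism to another fiber.

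\begin{theorem}\label{thm:toric}
Assume that $\XX \to B$ has a torus presentation. Let $\beta \in \RC(X)$ be indecomposable with $-K_X\cdot\beta > 0$. Then some morphism $\PP^1 \to X$ of class $\beta$ leaves $X$.
\end{theorem}

\begin{theorem}\label{thm:unobstructed}
Let $\XX \to S$ be a smooth projective morphism to a smooth connected variety. Let $M$ be a connected component of the space of stable maps of genus zero to its fibers, of positive anticanonical degree. Assume that each point of $M$ is a map $f \colon \PP^1 \to \XX$ which is birational onto its image and satisfies $H^1(\PP^1,f^*T_{\XX}) = 0$. Then $M \to S$ is surjective.
\end{theorem}

Note that the vanishing in Theorem~\ref{thm:unobstructed} concerns the total space. The groups $H^1(\PP^1,f^*T_{X_s})$ are allowed to be non-zero.

\section{Proofs of the results of Sections \ref{sec:intro} and \ref{sec:deformation}}
We begin with Theorem~\ref{thm:toric} and keep the notation of Construction~\ref{constr:quasimaps}. By~\eqref{eq:adjunction} we have
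\begin{equation}\label{eq:nu}
\nu - \ell \ = \ \sum_{a_i<0}|a_i| - \sum_{e_j<0}|e_j|.
\end{equation}
The first lemma shows that $W$ is locally given by few equations.

\begin{lemma}\label{lem:few}
Let $(x,0) \in W$. Then there are a subset $I \subseteq \{i; \ a_i<0\}$ and an open subset $U \subseteq \XX$ with the following properties:
\begin{enumerate}
\item $|I| \le \nu - \ell$,
\item $U$ contains $p(x,0)$ and every rational curve of class $\beta$ on $X$ through this point,
\item in $p^{-1}(U)$, the set $W$ is the common zero set of the $T_i$ with $i \in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian matrix at $(x,0)$, with entries $J_{ji} = (\partial F_j/\partial T_i)(x,0)$. Each monomial of negative $\mu$-weight contains a variable $T_i$ with $a_i<0$ and so vanishes on $W$. Thus
\begin{equation}\label{eq:triangular}
J_{ji} \neq 0 \quad \Longrightarrow \quad a_i \le e_j.
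\end{equation}
For an integer $k<0$, let $\alpha_k$ be the number of indices $i$ with $a_i = k$, and let $\rho_k$ be the rank of the block of $J$ with rows $e_j = k$ and columns $a_i=k$.

Consider the submatrix of $J$ with rows $e_j \le k$ and columns $a_i \le k$. Its rows are independent, due to~\eqref{eq:triangular} and because $J$ has rank $c$. Again by~\eqref{eq:triangular}, its kernel contains the kernel of the above block, extended by zeros. We obtain
$$
\alpha_k - \rho_k \ \le \ |\{i; \ a_i \le k\}| - |\{j; \ e_j \le k\}|.
$$
Summing over all $k<0$ and using~\eqref{eq:nu} gives $\sum_{k<0}(\alpha_k-\rho_k) \le \nu-\ell$.

In each block choose an invertible submatrix of size $\rho_k$. Let $J'$ and $I'$ be the sets of all rows and all columns so chosen, and put $I := \{i; \ a_i<0\} \setminus I'$. Then~(1) holds. For $j \in J'$ we have $e_j<0$ and can write
$$
F_j \ = \ \sum_{a_i<0} G_{ji}T_i
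$$
with $G_{ji}$ homogeneous of degree $d_j-w_i$. Note that $G_{ji}(x,0) = J_{ji}$ holds. The polynomial
$$
D \ := \ \det(G_{ji})_{j \in J', \, i \in I'}
$$
is homogeneous of $\mu$-weight zero. It does not vanish at $(x,0)$, since by~\eqref{eq:triangular} the matrix is block triangular there, with invertible diagonal blocks.

Let $U \subseteq \XX$ be the set where the section $D$ does not vanish. On a rational curve of class $\beta$ through $p(x,0)$, it is a non-zero section of a line bundle of degree zero. This proves~(2). At a point of $p^{-1}(U)$ where the $T_i$ with $i \in I$ vanish, the equations $F_j=0$ for $j \in J'$ force the $T_i$ with $i \in I'$ to vanish too. This proves~(3).
\end{proof}

\begin{lemma}\label{lem:horizontal}
Let $\beta$ be indecomposable with $\ell>0$. Then there is a point $(y,0) \in W$ which is a limit of points $(y',t) \in W$ with $t \neq 0$ and such that $p(y,0)$ lies on a rational curve of class $\beta$.
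\end{lemma}

\begin{proof}
Choose a morphism $\PP^1 \to X$ of class $\beta$ and a point $(x,0) \in W$ over the image of $\infty$. The pairs in $A^\beta$ with $\varphi(\infty) = x$ form a non-empty open subset of the fiber of $A \to W$ over $(x,0)$. By~\eqref{eq:count}, this subset has dimension at least $\nu$. The corresponding morphisms are birational onto their images, as $\beta$ is indecomposable. Dividing by the automorphisms of $\PP^1$ that fix $\infty$, we obtain a family of rational curves of class $\beta$ through $p(x,0)$ of dimension at least $\nu-2$. All limits of these curves are irreducible and reduced, again as $\beta$ is indecomposable.

Remark~\ref{rem:tools}~(2) thus provides an irreducible closed subvariety $F \subseteq X$ which is a union of rational curves of class $\beta$ through $p(x,0)$, contains only curves proportional to $\beta$ and satisfies $\dim F \ge \nu-1$. Take $I$ and $U$ as in Lemma~\ref{lem:few}. Then we have $F \subseteq U$ and, due to $\ell \ge 1$,
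$$
\dim F \ \ge \ \nu-1 \ \ge \ \nu-\ell \ \ge \ |I|.
$$
Let $h$ be an ample $\mathbb{Q}$-divisor class on $X$ with $h\cdot\beta=1$. On $F$, the bundle $\OOO(w_i)$ is numerically equivalent to $a_ih$. Hence the vector bundle $\mathcal{E} := \bigoplus_{i \in I}\OOO(w_i)$ satisfies
$$
c_{|I|}(\mathcal{E})\cdot h^{\dim F-|I|}\cdot [F] \ = \ \Big(\prod_{i \in I}a_i\Big)\, h^{\dim F}\cdot[F] \ \neq \ 0.
$$
So the Euler class of $\mathcal{E}|_F$ is non-zero.

Over a small disc $\Delta$ around $0$, Ehresmann's theorem identifies $\XX$ with $X \times \Delta$ as a differentiable manifold. For small $t$, the compact set $F \times \{t\}$ lies in $U \cap X_t$, and the restriction of $\mathcal{E}$ to it is topologically isomorphic to $\mathcal{E}|_F$. Therefore the section $(T_i)_{i \in I}$ of $\mathcal{E}$ has a zero on $F \times \{t\}$. By Lemma~\ref{lem:few}~(3), this zero lies in $p(W)$. For $t \to 0$ these zeros accumulate at a point of $F$. Lifting by a local section of $p$ gives the assertion.
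\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Assume that no morphism of class $\beta$ leaves $X$. Then $A^\beta$ is open in $A$. Hence its closure $Y_1$ is a union of irreducible components of $A$. Let $Y_2$ be the union of the remaining components; it is disjoint from $A^\beta$. Set $m := \dim \hXX$.

First we bound $Y_1 \cap Y_2$ from above. By Lemma~\ref{lem:closure}, this set is contained in $\Lambda$. By Remark~\ref{rem:tools}~(3), the rational curves of class $\beta$ lie in a proper closed subset of $X$. So the image of $Y_1$ in $\hXX$ has dimension at most $m-2$. As the fibers of $\Lambda \to W$ have dimension at most one, we obtain
\begin{equation}\label{eq:upper}
\dim (Y_1 \cap Y_2) \ \le \ m-1.
\end{equation}

Now take $(y,0)$ as in Lemma~\ref{lem:horizontal} and let $v \in A$ be the vertex over it. There is a pair $(\varphi,0) \in A^\beta$ with $\varphi(\infty)=y$, and the $\CC^*$-action moves it to $v$. Thus $v \in Y_1$ holds. Moreover, $v$ is a limit of vertices with $t \neq 0$, and these do not lie in $Y_1$. Thus $v \in Y_2$ holds as well.

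Apply Lemma~\ref{lem:few} to $(y,0)$. Together with~\eqref{eq:count} it shows that, near $v$, the set $A$ is cut out by $|I|+\sum_{e_j>0}e_j$ equations in a smooth variety of dimension $m+\sum_{a_i>0}a_i$. Remark~\ref{rem:tools}~(1) yields
$$
\dim_v (Y_1 \cap Y_2) \ \ge \ m+\nu-|I|-1 \ \ge \ m+\ell-1 \ \ge \ m.
$$
This contradicts~\eqref{eq:upper}.
\end{proof}

\begin{proposition}\label{prop:monoid}
Let $\XX \to B$ be a family of Fano manifolds with a torus presentation. Then $\RC(X_t) = \RC(X_0)$ holds for all $t$ near $0$.
\end{proposition}

\begin{proof}
For Fano manifolds we have $N_1(X_t) = H_2(X_t,\mathbb{R})$, and over a disc these spaces are canonically identified. The space of stable maps of genus zero to the fibers with anticanonical degree at most $\dim X+1$ is proper over $B$. So, over a small disc, each of its connected components meets the fiber over $0$. The homology class is constant on such a component. Using Remark~\ref{rem:tools}~(4), we obtain $\RC(X_t) \subseteq \RC(X_0)$.

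Conversely, $\RC(X_0)$ is generated by its indecomposable elements, and there are only finitely many of them by Remark~\ref{rem:tools}~(4). Let $\beta$ be one of them. By Theorem~\ref{thm:toric}, there is a germ of a curve in $\Hom(\PP^1,\XX)$, centered at a morphism of class $\beta$, whose map to $B$ is not constant. This map is open. Hence $\beta \in \RC(X_t)$ holds for all $t$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollaries~\ref{cor:pseudoindex} and~\ref{cor:toric}]
The theorem follows from Propositions~\ref{prop:cox} and~\ref{prop:monoid}. The anticanonical class is constant in the family, and together with $\RC(X_t)$ it determines the pseudoindex, the extremal rays and their lengths. This gives Corollary~\ref{cor:pseudoindex}.

In Corollary~\ref{cor:toric}, the tuples of equations defining a Fano manifold as required form a Zariski open subset of a vector space. Any two of them lie in a common open subset $B$ of a line. Cox's quotient presentation of $Z$ is a torsor over the smooth locus, so it restricts to a torus presentation of the family over $B$. By Proposition~\ref{prop:monoid}, the pseudoindex is locally constant on $B$, and hence constant.
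\end{proof}

We turn to the second method.

\begin{proof}[Proof of Theorem~\ref{thm:unobstructed}]
By assumption, $M$ is a smooth variety, proper over $S$, and it carries a universal curve. Suppose that its image $S' \subseteq S$ has codimension $k \ge 1$. Choose a general point $s \in S'$ and a connected component $M'$ of the fiber of $M$ over $s$. Write $X$ for the component of $X_s$ containing these curves, $n := \dim X$ and $\ell$ for their anticanonical degree.

By generic smoothness, $M'$ is smooth and the differential of $M \to S$ has image $T_sS'$ at each $f \in M'$. The exact sequence
$$
H^0(f^*T_{\XX}) \ \to \ T_sS \ \to \ H^1(f^*T_X) \ \to \ 0
$$
shows that the spaces $H^1(f^*T_X) = T_sS/T_sS'$ form a trivial vector bundle of rank $k$ on $M'$. Riemann--Roch gives $\dim M' = \ell+n+k-3$.

Let $Y \subseteq X$ be the union of the curves of $M'$, let $b$ be its codimension and let $x \in Y$ be general. Let $M_x$ be a connected component of the fiber over $x$ of the evaluation map of the universal curve of $M'$. Again by generic smoothness, $M_x$ is smooth of dimension $\ell+k+b-2$, and at each of its points the evaluation $H^0(f^*T_X) \to T_xX$ has image $T_xY$.

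Let $\pi \colon \mathcal{C} \to M_x$ be the universal curve, $e \colon \mathcal{C} \to X$ the evaluation map and $\sigma \subseteq \mathcal{C}$ the section mapped to $x$. We obtain an exact sequence
$$
0 \ \to \ (T_xX/T_xY) \otimes \OOO_{M_x} \ \to \ \mathcal{A} := R^1\pi_*\big(e^*T_X(-\sigma)\big) \ \to \ R^1\pi_*e^*T_X \ \to \ 0.
$$
So $\mathcal{A}$ is an extension of trivial bundles and has rank $k+b$.

Let $q_1,q_2$ be the projections of $\mathcal{C} \times_{M_x} \mathcal{C}$ and $\delta$ its diagonal. The line bundle $\OOO(q_1^{-1}(\sigma)-\delta)$ is trivial on the fibers of $q_2$ and thus of the form $q_2^*\mathcal{L}$. Restricting to $q_1^{-1}(\sigma)$ shows $\mathcal{L} = \pi^*N_{\sigma/\mathcal{C}} \otimes \OOO(-\sigma)$. Applying $R^1q_{2*}$ to the inclusion $q_1^*e^*T_X(-\delta) \subseteq q_1^*e^*T_X$ gives a surjection
$$
\pi^*\mathcal{A} \otimes \mathcal{L} \ \to \ \OOO_{\mathcal{C}}^{\,k}.
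$$
Its kernel is a vector bundle of rank $b$ with total Chern class $(1+c_1(\mathcal{L}))^{k+b}$. As $k \ge 1$ holds, this forces $c_1(\mathcal{L})^{b+1}=0$ in rational cohomology.

On the other hand, $\mathcal{L}^{-1}$ has degree one on the fibers of $\pi$ and is trivial on $\sigma$. Hence it is numerically a positive multiple of $e^*h$, where $h$ is ample on $X$. By Remark~\ref{rem:tools}~(2), the map $e$ is generically finite, so $c_1(\mathcal{L})^{\dim \mathcal{C}} \neq 0$ holds. This is a contradiction, because $\dim \mathcal{C} = \ell+k+b-1 \ge b+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flag}]
We claim that $H^0(G/P,E) \to H^0(C,E|_C)$ is surjective for each line $C$ of class $\beta$. The lines for which this fails form a closed $G$-invariant subset of the projective variety of lines. If this subset were non-empty, it would contain a fixed point of a Borel subgroup $B_G \subseteq P$, that is, a Schubert curve $C$. Each summand of $E$ is the direct image of a globally generated line bundle under $G/B_G \to G/P$, and the preimage of $C$ is a Schubert variety. Sections of such line bundles restrict surjectively to Schubert varieties~\cite[Thm.~3.1.1]{BK}. This proves the claim.

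Let $S \subseteq H^0(G/P,E)$ be the open set of transversal sections and $\XX \subseteq G/P \times S$ the universal zero locus. Then $T_\XX$ is the kernel of a surjection
$$
T_{G/P} \oplus \big(H^0(G/P,E) \otimes \OOO\big) \ \to \ E
$$
of bundles on $\XX$. As $T_{G/P}$ is globally generated, the claim gives $H^1(C,T_{\XX}|_C)=0$ for all lines $C$ of class $\beta$ in the fibers. Lines are indecomposable, so Theorem~\ref{thm:unobstructed} applies.
\end{proof}

\section{Sharpness of the assumptions}
We conclude with two families of quadric hypersurfaces in toric varieties of Picard number two. The first one is in the spirit of Totaro's examples~\cite{To}. It shows that a single singular point allows the pseudoindex to drop by an arbitrary amount.

\begin{example}
Fix $b \ge 3$. Consider variables $x_0,\ldots,x_b$ of degree $(1,0)$, variables $y_1,\ldots,y_b$ of degree $(-1,1)$ and a variable $z$ of degree $(0,1)$. The quotient $Z$ of the set $\{x \neq 0, \ (y,z) \neq 0\}$ is a $\PP^b$-bundle over $\PP^b$, and its nef cone is spanned by $(1,0)$ and $(0,1)$. Put
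$$
X_t \ := \ V(x_1y_1+\ldots+x_by_b-tz) \ \subseteq \ Z.
$$
The anticanonical class of $X_t$ is the ample class $(1,b)$. For $t \neq 0$, eliminating $z$ gives $X_t \cong \PP^b \times \PP^{b-1}$, and so $\iota(X_t)=b$. The only singularity of $X_0$ is the node given by $x_1=\ldots=x_b=0$ and $y=0$. The lines in the section $V(y_1,\ldots,y_b) \cong \PP^b$ lie in $X_0$ and have anticanonical degree one. Thus we have $\iota(X_0)=1$.
\end{example}

\begin{example}
Take $x_0,x_1$ of degree $(1,0)$, $y_0,y_1$ of degree $(-1,1)$ and $z$ of degree $(0,1)$, and define $Z$ as before. Then
$$
X_t \ := \ V(x_0y_0+x_1y_1-tz) \ \subseteq \ Z
$$
is the classical smooth degeneration of $\PP^1\times\PP^1$ to the second Hirzebruch surface. The negative section $V(y_0,y_1)$ is indecomposable. Its normal bundle in the total space is $\OOO(-1)^2$, and it does not leave $X_0$. It has anticanonical degree zero. Hence the positivity of the degree cannot be dropped from Theorem~\ref{thm:toric} or from Theorem~\ref{thm:unobstructed}.
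\end{example}

\begin{thebibliography}{ADHL}

\bibitem[ADHL]{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface,
\emph{Cox rings}, Cambridge Stud. Adv. Math. 144, Cambridge Univ. Press, 2015.

\bibitem[BK]{BK}
M.~Brion, S.~Kumar,
\emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[CK]{CK}
I.~Ciocan-Fontanine, B.~Kim,
\emph{Moduli stacks of stable toric quasimaps}, Adv. Math. 225 (2010), 3022--3051.

\bibitem[Co]{Cox}
D.~Cox,
\emph{The functor of a smooth toric variety}, T\^ohoku Math. J. 47 (1995), 251--262.

\bibitem[dFH1]{dFH}
T.~de Fernex, C.~Hacon,
\emph{Deformations of canonical pairs and Fano varieties}, J. Reine Angew. Math. 651 (2011), 97--126.

\bibitem[dFH2]{dFH2}
T.~de Fernex, C.~Hacon,
\emph{Rigidity properties of Fano varieties}, in: Current developments in algebraic geometry, MSRI Publ. 59, Cambridge Univ. Press, 2012, 113--127.

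\bibitem[FH]{FaHa}
A.~Fahrner, J.~Hausen,
\emph{On intrinsic quadrics}, Canad. J. Math. 72 (2020), 145--181.

\bibitem[Gi]{Gi}
A.~Givental,
\emph{A mirror theorem for toric complete intersections}, in: Topological field theory, primitive forms and related topics, Progr. Math. 160, Birkh\"auser, 1998, 141--175.

\bibitem[Gr]{SGA2}
A.~Grothendieck,
\emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA~2)}, North-Holland, 1968.

\bibitem[HHW]{HHW}
J.~Hausen, C.~Hische, M.~Wrobel,
\emph{On torus actions of higher complexity}, Forum Math. Sigma 7 (2019), e38.

\bibitem[Ko]{Ko}
J.~Koll\'ar,
\emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) 32, Springer, 1996.

\bibitem[Pa]{Pa}
M.~P\u{a}un,
\emph{Siu's invariance of plurigenera: a one-tower proof}, J. Differential Geom. 76 (2007), 485--493.

\bibitem[Si]{Siu}
Y.-T.~Siu,
\emph{Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type}, in: Complex geometry (G\"ottingen, 2000), Springer, 2002, 223--277.

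\bibitem[To]{To}
B.~Totaro,
\emph{Jumping of the nef cone for Fano varieties}, J. Algebraic Geom. 21 (2012), 375--396.

\bibitem[Wi1]{Wi90}
J.~A.~Wi\'sniewski,
\emph{On a conjecture of Mukai}, Manuscripta Math. 68 (1990), 135--141.

\bibitem[Wi2]{Wi91}
J.~A.~Wi\'sniewski,
\emph{On deformation of nef values}, Duke Math. J. 64 (1991), 325--332.

\bibitem[Wi3]{Wi09}
J.~A.~Wi\'sniewski,
\emph{Rigidity of the Mori cone for Fano manifolds}, Bull. Lond. Math. Soc. 41 (2009), 779--781.

\end{thebibliography}
\end{document}
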